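\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\Psf{{\mathsf P}}
\def\Kbar{{\bar K}}
\def\div{\mathrm{div}}
\def\Gal{\mathrm{Gal}}
\def\st{\mathrm{st}}
\DeclareMathOperator{\av}{av}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\begin{document}

\title[A Determinant Proof of the Petsche-Szpiro-Tucker Theorem]{A Determinant Proof of the\\ Petsche-Szpiro-Tucker Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petsche, Szpiro, and Tucker proved that along any sequence of distinct points which is small for a rational map $\psi$, the canonical height of a second map $\varphi$ tends to the Arakelov-Zhang pairing $\langle\varphi,\psi\rangle$.  We give a short proof which uses no equidistribution theorem for small points, no energy inequality, and no arithmetic intersection theory.  The limit exists by the product formula, applied to one determinant.  Its value is then read off from the definition of the canonical measure.
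\end{abstract}

\maketitle


\section{Introduction}

\subsection{Main results}  Throughout, $\varphi,\psi:\PP^1\to\PP^1$ are rational maps of degrees $d\geq2$ and $q\geq2$ over a number field $K$.  We write $h$ for the absolute logarithmic Weil height on projective space, $h_\varphi$ and $h_\psi$ for the canonical heights of the two maps, and $\langle\varphi,\psi\rangle$ for their Arakelov-Zhang pairing.  The pairing is a sum of local integrals, recalled in \S~\ref{PairingSect}.  Our purpose is to give a simple proof of the main theorem of Petsche-Szpiro-Tucker (\cite{PST} Thm.~1).

\begin{thm}\label{MainThm}
If the points $x_1,x_2,\dots\in\PP^1(\Kbar)$ are distinct and $h_\psi(x_n)\to0$, then $h_\varphi(x_n)\to\langle\varphi,\psi\rangle$.
\end{thm}

We deduce it from an elementary inequality in which no dynamics appears.  The inequality bounds the heights of the values of a rational map on one finite set by the heights of its values on any other set of a suitable larger size.

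\begin{thm}\label{CompThm}
Let $f:\PP^1\to\PP^1$ be a rational map of degree $m\geq1$ over $\Kbar$.  Let $N>m$, and let $B=(B_1,\dots,B_N)$ be a basis for the binary forms of degree $N-1$ over $\Kbar$.  For any subsets $S,T\subset\PP^1(\Kbar)$ with $|S|=N+m$ and $|T|=N-m$,
\begin{equation*}
\sum_{y\in T}h(f(y))\leq\sum_{x\in S}h(f(x))+\sum_{x\in S}h(B(x))+\sum_{y\in T}h(B(y))+\log\,(2N)!.
\end{equation*}
\end{thm}

We also obtain the averaged form of Theorem~\ref{MainThm}.  For a nonempty finite multiset $Z$, let $\av_Z$ denote the average over $Z$, counted with multiplicity.

\begin{thm}\label{MultisetThm}
Let $Z_1,Z_2,\dots$ be nonempty finite multisets in $\PP^1(\Kbar)$.  Suppose that $\av_{Z_n}h_\psi\to0$, and that each given point has multiplicity $o(|Z_n|)$ in $Z_n$.  Then $\av_{Z_n}h_\varphi\to\langle\varphi,\psi\rangle$.
\end{thm}

In \S~\ref{ExampleSect} we check that this contains the two other limit formulas of \cite{PST}, those for equidistributed multisets (Thm.~11) and for periodic points (Thm.~2).

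\subsection{Summary of methods}  To prove Theorem~\ref{CompThm} we factor a $2N\times2N$ determinant, bound it trivially at every place, and apply the product formula.  We then take $f$ to be an iterate of $\varphi$, and build $B$ from the iterates of $\psi$.  If $S$ and $T$ consist of very small points for $\psi$, and $m$ is much larger than $\log N$ but much smaller than $N$, the inequality says that $\av_Th_\varphi\leq\av_Sh_\varphi+o(1)$.  Since $S$ and $T$ can be drawn from any two small sequences, $h_\varphi$ has the same limit along all of them.  This argument occupies \S~\ref{AlgSect} and \S~\ref{CompSect}, and involves neither measures nor Galois orbits.

The common limit can now be computed on whichever small points are most convenient.  We use the preimages of roots of unity under the iterates of $\psi$, because the canonical measure of $\psi$ is by its construction a limit of averages over such points.  The Berkovich line enters only in this last step, since the pairing is defined on it.  The facts that we quote about it belong to the construction of the canonical metric and measure, and are listed in \S~\ref{CanSect}.

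\subsection{Related work by other researchers}  The pairing is a case of Zhang's intersection product \cite{Zhang}.  The proof of Theorem~\ref{MainThm} in \cite{PST}, and Fili's proof \cite{Fili} for general adelic measures, both rest on the equidistribution theorem of Baker-Rumely \cite{BR}, Chambert-Loir \cite{CL}, and Favre-Rivera-Letelier \cite{FRL}.  The proofs of that theorem use either the arithmetic Hilbert-Samuel formula or the positivity of energy on the complex and Berkovich lines, the latter together with a regularization or semicontinuity argument.  This remains true of the streamlined proof based on Baker's estimate \cite{Baker}, which is presented in \cite{CLNotes} Ch.~3.  Here Theorem~\ref{CompThm} takes the place of all of this material.  Chambert-Loir and Thuillier \cite{CLT} prove a more general result by Arakelov theory.

The closest precedent for our method is \cite{Baker}, where, following Mahler \cite{Mahler}, a Vandermonde determinant is estimated in a basis built from the iterates of a map.  The basis in Lemma~\ref{BasisLem} is Baker's.  His determinant bounds an energy, from which information about a second height must still be extracted by potential theory.  Ours contains both maps, and so compares heights directly.

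The matrix we use is of the kind that occurs in Cauchy's rational interpolation problem; see \cite{DKS}.  Kieffer \cite{Kieffer} has bounded the height of a rational function by the heights of its values at integers.  Comparing heights by writing a function as a quotient of two auxiliary polynomials is a classical idea, for which see Habegger \cite{Habegger}, and replacing auxiliary polynomials by a determinant is Laurent's technique \cite{Laurent}.  Our ratio $m/N$ plays the part of the small parameter in the variational argument of Szpiro-Ullmo-Zhang \cite{SUZ}.  Finally, the averaging step in Corollary~\ref{AvCor} is as in Bridy-Larson \cite{BL}, and Lemma~\ref{DiagLem} is the known identity $\langle\psi,\psi\rangle=0$, which we reprove by the invariance argument of \cite{PST} Prop.~10.


\section{Algebraic Preliminaries}\label{AlgSect}

\subsection{Notation}  For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\QQ$, let $\|\cdot\|_v$ be the corresponding maximum norm on vectors, and put $r_v=[K_v:\QQ_v]/[K:\QQ]$.  A point with coordinate vector $x$ over $K$ has height $h(x)=\sum_vr_v\log\|x\|_v$.  This does not change when $K$ is enlarged.  By Call-Silverman \cite{CS}, the canonical heights are nonnegative and satisfy
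\begin{equation}\label{CanHeights}
h_\varphi\circ\varphi=d\,h_\varphi,\qquad h_\psi\circ\psi=q\,h_\psi,\qquad|h-h_\varphi|\leq C,\qquad|h-h_\psi|\leq C
\end{equation}
for some constant $C$.

A form means a homogeneous polynomial in $X=(X_0,X_1)$.  A lift of a rational map $f$ of degree $m$ is a pair $F=(F_0,F_1)$ of coprime forms of degree $m$ with $f=(F_0:F_1)$.  We fix lifts $\Phi$ and $\Psi$ of $\varphi$ and $\psi$ over $K$.  The $i$-th iterates of $\psi$ and $\Psi$ are written $\psi^i$ and $\Psi^i=(\Psi^i_0,\Psi^i_1)$.  For vectors $a=(a_0,a_1)$ and $b=(b_0,b_1)$ we put $a\wedge b=a_0b_1-a_1b_0$.

\subsection{Baker's basis}

\begin{lem}\label{BasisLem}
Let $l\geq1$ and $N=q^l$.  The forms of degree $N-1$ have a basis $B$ such that $h(B(x))\leq Nh_\psi(x)+Cql$ for all $x\in\PP^1(\Kbar)$.
\end{lem}
\begin{proof}
Let $B$ consist of the $N$ forms
\begin{equation*}
\prod_{i=0}^{l-1}(\Psi^i_0)^{e_i}(\Psi^i_1)^{q-1-e_i}\qquad(0\leq e_i\leq q-1),
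\end{equation*}
each of degree $(q-1)\sum_{i<l}q^i=N-1$.  Dividing them by the one with all $e_i=0$ gives the rational functions $\prod_i\psi^i(z)^{e_i}$, where $z=X_0/X_1$.  The powers $\psi^i(z)^e$ with $0\leq e<q$ are a basis of $\Kbar(\psi^i(z))$ over $\Kbar(\psi^{i+1}(z))$, so by the tower law these products are a basis of $\Kbar(z)$ over $\Kbar(\psi^l(z))$.  In particular they are linearly independent over $\Kbar$, and $B$ is a basis.  At every place we have $\|B(x)\|_v=\prod_{i<l}\|\Psi^i(x)\|_v^{q-1}$.  Hence $h(B(x))=(q-1)\sum_{i<l}h(\psi^i(x))$, and $h(\psi^i(x))\leq q^ih_\psi(x)+C$ by \eqref{CanHeights}.
\end{proof}


\section{A Height Comparison Bound}\label{CompSect}

\subsection{The determinant}

\begin{proof}[Proof of Theorem~\ref{CompThm}]
Choose a lift $F$ of $f$, and identify each point of $S$ and $T$ with a chosen coordinate vector.  After enlarging $K$, these data and $B$ are defined over $K$.  Given vectors $w_y=(w_{y,0},w_{y,1})\in K^2$ for $y\in T$, let $D(w)$ be the determinant of the $2N\times2N$ matrix with rows
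\begin{equation*}
\begin{split}
\big(F_0(x)B(x),\;F_1(x)B(x)\big) & \qquad(x\in S),\\
\big(w_{y,0}B(y),\;w_{y,1}B(y)\big) & \qquad(y\in T).
\end{split}
\end{equation*}
We claim that there is a constant $c\in K^\times$ such that
\begin{equation}\label{Factorization}
D(w)=c\prod_{y\in T}\big(w_y\wedge F(y)\big)\qquad\text{for all }w.
\end{equation}

By means of $B$, regard a column vector as a pair $(P,Q)$ of forms of degree $N-1$.  The rows indexed by $S$ annihilate $(P,Q)$ exactly when $F_0P+F_1Q$ vanishes on $S$.  This form has degree $N+m-1<|S|$, so the condition is that $F_0P+F_1Q=0$.  As $F_0$ and $F_1$ are coprime, it means that
\begin{equation*}
(P,Q)=(F_1W,-F_0W)
\end{equation*}
for a form $W$ of degree $N-m-1=|T|-1$.  On such a pair the row indexed by $y\in T$ takes the value $(w_y\wedge F(y))W(y)$.  A nonzero $W$ cannot vanish on all of $T$, but it can vanish at any $|T|-1$ points of $T$.  Therefore $D(w)=0$ if and only if $w_y\wedge F(y)=0$ for some $y\in T$.  Being linear in each $w_y$, the function $D$ thus descends to a nonzero multilinear form on the product of the one-dimensional spaces $K^2/KF(y)$.  This proves \eqref{Factorization}.

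Now fix a place $v$, and choose each $w_y\in\{(1,0),(0,1)\}$ so that $|w_y\wedge F(y)|_v=\|F(y)\|_v$.  The choice depends on $v$, but $c$ does not.  Expanding $D(w)$ into its $(2N)!$ terms gives
\begin{equation*}
|c|_v\prod_{y\in T}\|F(y)\|_v\leq\theta_v\prod_{x\in S}\|F(x)\|_v\|B(x)\|_v\prod_{y\in T}\|B(y)\|_v,
\end{equation*}
where $\theta_v=(2N)!$ if $v$ is archimedean and $\theta_v=1$ otherwise.  Take logarithms, multiply by $r_v$, and sum over $v$.  The product formula removes $c$, and the theorem follows.
\end{proof}

\subsection{Existence of the limit}  Call a sequence $\{x_n\}$ in $\PP^1(\Kbar)$ \emph{small} if its terms are distinct and $h_\psi(x_n)\to0$.

\begin{prop}\label{LimitProp}
There is a real number $\Lambda$ such that $h_\varphi(x_n)\to\Lambda$ for every small sequence $\{x_n\}$.
\end{prop}
\begin{proof}
By \eqref{CanHeights}, $h_\varphi$ is bounded along every small sequence, and subsequences of small sequences are small.  So it suffices to show that if $\{x_n\}$ and $\{y_n\}$ are small, with $h_\varphi(x_n)\to\alpha$ and $h_\varphi(y_n)\to\beta$, then $\beta\leq\alpha$.  Equality then follows by symmetry.

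Let $k,l\geq1$ be such that $m=d^k$ is less than $N=q^l$.  Apply Theorem~\ref{CompThm} to $f=\varphi^k$, the basis of Lemma~\ref{BasisLem}, and the sets
\begin{equation*}
S=\{x_{n+1},\dots,x_{n+N+m}\},\qquad T=\{y_{n+1},\dots,y_{n+N-m}\}.
\end{equation*}
Let $n\to\infty$ with $k$ and $l$ fixed.  Since $|h\circ f-mh_\varphi|\leq C$, we obtain
\begin{equation*}
(N-m)(m\beta-C)\leq(N+m)(m\alpha+C)+2NCql+2N\log(2N).
\end{equation*}
After division by $Nm$ this reads
\begin{equation*}
\Big(1-\frac{d^k}{q^l}\Big)\beta\leq\Big(1+\frac{d^k}{q^l}\Big)\alpha+\frac{2C+2Cql+2\log(2q^l)}{d^k}.
\end{equation*}
Taking $l=k^2$ and letting $k\to\infty$ gives $\beta\leq\alpha$.
\end{proof}

\begin{cor}\label{AvCor}
For every $\epsilon>0$ there are a constant $M$ and a finite set $E\subset\PP^1(\Kbar)$, with indicator function $1_E$, such that every nonempty finite multiset $Z$ in $\PP^1(\Kbar)$ satisfies
\begin{equation*}
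|\av_Z(h_\varphi-h_\psi)-\Lambda|\leq\epsilon+M\av_Zh_\psi+M\av_Z1_E.
\end{equation*}
\end{cor}
\begin{proof}
Put $g=|h_\varphi-h_\psi-\Lambda|$.  For some $\delta\in(0,1)$ the set $E$ of points with $h_\psi<\delta$ and $g>\epsilon$ is finite, since otherwise there would be a small sequence along which $g>\epsilon$.  The function $g$ is bounded, and with $M=\delta^{-1}\sup g$ we have $g\leq\epsilon+Mh_\psi+M1_E$ at every point.  Now average over $Z$.
\end{proof}

What remains is to check that $\Lambda$ is the number called $\langle\varphi,\psi\rangle$.


\section{Local Considerations}\label{LocalSect}

\subsection{Canonical metrics and measures}\label{CanSect}  We recall the objects from which the pairing is made.  Their construction, with the properties stated in this subsection, can be found in \cite{BRBook} \S~9.4, \S~10.1, and \S~10.2.  For each place $v$ of $K$, let $\CC_v$ be the completed algebraic closure of $K_v$, fix a $K$-embedding $\Kbar\hookrightarrow\CC_v$, and let $\Psf^1_v$ be the Berkovich projective line over $\CC_v$.  For archimedean $v$ this is the Riemann sphere.

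The escape rate of a nonzero vector $x\in\CC_v^2$ is
\begin{equation*}
G_{\psi,v}(x)=\lim_{l\to\infty}q^{-l}\log\|\Psi^l(x)\|_v,
\end{equation*}
so that $G_{\psi,v}\circ\Psi=qG_{\psi,v}$.  The difference $G_{\psi,v}-\log\|\cdot\|_v$ is a function on $\PP^1(\CC_v)$ which extends continuously to $\Psf^1_v$, and it is zero for all but finitely many $v$.  For a point with coordinate vector $x\in K^2$ we have
\begin{equation}\label{LocalGlobal}
h_\psi(x)=\sum_vr_vG_{\psi,v}(x),
\end{equation}
and likewise over any finite extension of $K$.  The canonical metric assigns to a nonzero form $P$ the function
\begin{equation*}
\log\|P\|_{\psi,v}=\log|P|_v-\deg(P)\,G_{\psi,v}
\end{equation*}
from $\Psf^1_v$ to $\RR\cup\{-\infty\}$.  The same notation applies to $\varphi$.

The standard measure $\mu_{\st,v}$ is the uniform probability measure on the unit circle if $v$ is archimedean, and the unit mass at the Gauss point otherwise.  If $u:\Psf^1_v\to\RR$ is continuous, then so is the function $\psi^l_*u:y\mapsto\sum_{\psi^l(x)=y}u(x)$, where preimages are counted with multiplicity.  The canonical measure $\mu_{\psi,v}$ is defined as the weak limit of $q^{-l}(\psi^l)^*\mu_{\st,v}$.  In other words, for continuous $u$,
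\begin{equation}\label{MeasureDef}
\int u\,d\mu_{\psi,v}=\lim_{l\to\infty}q^{-l}\int\psi^l_*u\,d\mu_{\st,v}.
\end{equation}
This probability measure is invariant under $\psi$, and $G_{\psi,v}$ is its potential: there is a real constant $I_v$ such that
\begin{equation}\label{Potential}
\int\log\|X\wedge a\|_{\psi,v}\,d\mu_{\psi,v}=G_{\psi,v}(a)-I_v\qquad\text{for all nonzero }a\in\CC_v^2.
\end{equation}
Formula \eqref{Potential} is the integrated form of the equation $\Delta(-\log\|s\|_{\psi,v})=\delta_{\div(s)}-\mu_{\psi,v}$ for linear forms $s$, which is often taken as the definition of $\mu_{\psi,v}$.

\subsection{Preimages of roots of unity}  For $l\geq1$ and a prime $p$, let $Z_{l,p}$ be the multiset of the $pq^l$ preimages under $\psi^l$ of the $p$-th roots of unity in $\Kbar$.

\begin{lem}\label{RootsLem}
If $u:\Psf^1_v\to\RR$ is continuous, then
\begin{equation*}
\int u\,d\mu_{\psi,v}=\lim_{l\to\infty}\lim_{p\to\infty}\av_{Z_{l,p}}u.
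\end{equation*}
\end{lem}
\begin{proof}
We have $\av_{Z_{l,p}}u=\frac1p\sum_{\zeta^p=1}g(\zeta)$, where $g=q^{-l}\psi^l_*u$ is continuous.  By \eqref{MeasureDef} it suffices to see that this tends to $\int g\,d\mu_{\st,v}$ as $p\to\infty$.  For archimedean $v$ it is a Riemann sum for that integral.  For non-archimedean $v$ and large $p$, the $p$-th roots of unity lie in distinct residue classes, so a nonzero polynomial $R$ has $|R(\zeta)|_v$ equal to its Gauss norm for all but at most $\deg R$ of them.  A basic neighborhood of the Gauss point is defined by finitely many polynomials, and therefore omits a number of $p$-th roots of unity which is bounded independently of $p$.  As $g$ is bounded and continuous, the averages tend to its value at the Gauss point.
\end{proof}


\section{Global Considerations}

\subsection{The Arakelov-Zhang pairing}\label{PairingSect}  Let $s$ be a nonzero linear form over $K$, vanishing at the point $\div(s)$.  The pairing is
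\begin{equation}\label{PairingDef}
\langle\varphi,\psi\rangle=h_\psi(\div(s))-\sum_vr_v\int\log\|s\|_{\varphi,v}\,d\mu_{\psi,v}.
\end{equation}
The definition in \cite{PST} \S~4.3 involves a second linear form $t$ and has two further terms, $h_\varphi(\div(t))$ and $\sum_vr_v\log\|s(\div(t))\|_{\varphi,v}$.  These cancel by \eqref{LocalGlobal} and the product formula.

Put $u_v=G_{\varphi,v}-G_{\psi,v}$.  This is a continuous function on $\Psf^1_v$, and it is zero for all but finitely many $v$.

\begin{lem}\label{DiagLem}
For every choice of $s$ we have $\langle\varphi,\psi\rangle=\sum_vr_v\int u_v\,d\mu_{\psi,v}$.
\end{lem}
\begin{proof}
Write $s=X\wedge a$ with $a\in K^2$.  Since $\log\|s\|_{\varphi,v}=\log\|s\|_{\psi,v}-u_v$, formulas \eqref{LocalGlobal}, \eqref{Potential}, and \eqref{PairingDef} reduce the lemma to the identity $\sum_vr_vI_v=0$.  This sum is unchanged by enlarging $K$, so we may assume that the second component of $\Psi$ factors as $\Psi_1=\prod_{j=1}^q(X\wedge a_j)$ with $a_j\in K^2$.  Now $\log\|\Psi_1\|_{\psi,v}=(\log\|X_1\|_{\psi,v})\circ\psi$.  Integrating against the invariant measure $\mu_{\psi,v}$ and using \eqref{Potential}, we find
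\begin{equation*}
\sum_{j=1}^qG_{\psi,v}(a_j)-qI_v=G_{\psi,v}(1,0)-I_v.
\end{equation*}
Hence $I_v=0$ for almost all $v$, and $(q-1)\sum_vr_vI_v=\sum_jh_\psi(a_j)-h_\psi(\infty)$, where $\infty=(1:0)$.  The right side is zero, because $\psi(a_j)=\infty$ and so $h_\psi(a_j)=h_\psi(\infty)/q$.
\end{proof}

\subsection{The value of the limit}

\begin{proof}[Proof of Theorems~\ref{MainThm} and \ref{MultisetThm}]
Apply \eqref{LocalGlobal} for both maps over a finite Galois extension of $K$ over which the points of $Z_{l,p}$ are defined.  As $Z_{l,p}$ is $\Gal(\Kbar/K)$-invariant, all places above a given $v$ yield the same local average, and so
\begin{equation*}
\av_{Z_{l,p}}(h_\varphi-h_\psi)=\sum_vr_v\av_{Z_{l,p}}u_v.
\end{equation*}
Only a fixed finite set of places contributes.  Lemmas~\ref{RootsLem} and \ref{DiagLem} therefore give
\begin{equation*}
\lim_{l\to\infty}\lim_{p\to\infty}\av_{Z_{l,p}}(h_\varphi-h_\psi)=\langle\varphi,\psi\rangle.
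\end{equation*}
On the other hand, roots of unity have Weil height zero, so $h_\psi\leq Cq^{-l}$ on $Z_{l,p}$ by \eqref{CanHeights}.  Also, no point occurs in $Z_{l,p}$ more than $q^l$ times.  By Corollary~\ref{AvCor},
\begin{equation*}
|\av_{Z_{l,p}}(h_\varphi-h_\psi)-\Lambda|\leq\epsilon+MCq^{-l}+M|E|/p.
\end{equation*}
Letting $p\to\infty$, then $l\to\infty$, and then $\epsilon\to0$, we conclude that $\Lambda=\langle\varphi,\psi\rangle$.  Theorem~\ref{MainThm} is now Proposition~\ref{LimitProp}.  Theorem~\ref{MultisetThm} follows from Corollary~\ref{AvCor}, since its hypotheses say that $\av_{Z_n}h_\psi\to0$ and that $\av_{Z_n}1_E\to0$ for every finite set $E$.
\end{proof}


\section{Examples}\label{ExampleSect}

\begin{ex}[Equidistributed multisets]
Suppose that $\av_{Z_n}h_\psi\to0$, and that the multisets $Z_n$ equidistribute with respect to $\mu_{\psi,v}$ for at least one place $v$.  The integrals in \eqref{Potential} are finite, so $\mu_{\psi,v}$ gives no mass to any point of $\PP^1(\CC_v)$.  By weak convergence, each given point then has multiplicity $o(|Z_n|)$ in $Z_n$.  Thus Theorem~\ref{MultisetThm} contains \cite{PST} Thm.~11.
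\end{ex}

\begin{ex}[Periodic points]
Let $Z_n$ be the multiset of the $q^n+1$ fixed points of $\psi^n$, on which $h_\psi$ vanishes.  A point $x$ is repeated in $Z_n$ exactly when $\psi^n$ fixes $x$ with multiplier $1$.  If this happens at all, it happens precisely for the multiples $n$ of some $n_0$.  In a local coordinate at $x$ we then have $\psi^{n_0}(z)=z+bz^e+\cdots$ with $b\neq0$ and $e\geq2$, whence $\psi^{jn_0}(z)=z+jbz^e+\cdots$.  So the multiplicity of $x$ in $Z_n$ is bounded, and Theorem~\ref{MultisetThm} gives the formula of \cite{PST} Thm.~2:
\begin{equation*}
\langle\varphi,\psi\rangle=\lim_{n\to\infty}\frac{1}{q^n+1}\sum_{\psi^n(x)=x}h_\varphi(x).
\end{equation*}
\end{ex}


\end{document}
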